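\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\title{Elliptic Solitons of the Third Order:\\ Free Constants and Large Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which third-order spectral problems with a one-pole elliptic
potential admit a free constant. We prove that for large gaps between the
indices the only finite-gap potential is the equianharmonic one. This is the
third-order case of a conjecture of Etingof and Rains. Combined with their
computations, it shows that their list of potentials is complete for all but
finitely many pairs of gaps.
\end{abstract}

\section{Introduction}
\noindent
In 2001, Brezhnev \cite{B} showed that the spectral problem
\begin{equation}\label{br}
\Psi'''-12\,(\wp(x)+\gamma^2)\,\Psi'-12\,\gamma\,\wp(x)\,\Psi=\lambda\,\Psi
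\end{equation}
is exactly solvable for every value of the constant $\gamma$. He gave several
more examples inside the general one-pole problem
\begin{equation}\label{L}
L\Psi\equiv\Psi'''+(a\,\wp(x)+c)\,\Psi'+(b\,\wp'(x)+e\,\wp(x))\,\Psi=\lambda\,\Psi
\end{equation}
and left the general case unsolved. Three methods apply to such problems.
1) Explicit formulas for the $\Psi$-function and the spectral curve, for
particular $a,b$ \cite{H,U,B,MZ};
2) The geometry of curves covering a torus \cite{K};
3) The study of monodromy, in the spirit of Picard's theorem \cite{GW,ER,CL}.
We follow the third.

The operator $L$ is \emph{finite-gap} if it commutes with an operator of order
prime to 3. Its indices at $x=0$ are the roots of
\[
p(m)=m(m-1)(m-2)+a\,m-2\,b .
\]
For a finite-gap $L$ they are integers $m_0<m_1<m_2$, distinct modulo 3
\cite[Cor.~2.4]{ER}. Thus the \emph{gaps} $q=m_1-m_0$ and $r=m_2-m_1$ satisfy
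$q\equiv r\not\equiv0\pmod 3$. We call such pairs \emph{admissible}. They
determine $a$ and $b$:
\[
m_1=1+\tfrac13(q-r),\qquad a=1-\tfrac13(q^2+qr+r^2),\qquad b=\tfrac12\,m_0m_1m_2 .
\]
Passing to $-L^*$ interchanges $q$ and $r$ and changes the sign of $e$, so it
suffices to classify the case $q\ge r$. The problem is to find all values of
$z=(e,c,g_2,g_3)$ for which $L$ is finite-gap.

The closest earlier work is that of Etingof and Rains \cite{ER}. For $q\ge r$
they established the following, the last three items by computer algebra.
\begin{itemize}
\item The operator with $e=c=g_2=0$ is finite-gap for every admissible pair
(Halphen \cite{H} for $q=r$). We call this operator, and this point $z$,
\emph{symmetric}.
\item For $r=1$ the condition is $e=0$, and for $r=2$ it is
$c=-3e^2/(q+1)^2$. Each leaves a free constant. The adjoint of (\ref{br}) is
the case $(q,r)=(5,2)$.
\item Nonsymmetric finite-gap operators exist on a generic lattice for
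$r=4,5,7$, and on special lattices for $r=8,10,13$.
\item None exist for $r=11,14,16,17,19,20,22$.
\end{itemize}
For general $r\equiv1\pmod3$, $r\ge4$, they proved that $e=0$, and that $c=0$
if and only if $g_2=0$ \cite[Prop.~3.8]{ER}. They conjectured that only the
symmetric operator occurs for $r\ge14$ \cite[Conj.~3.7]{ER}. They also made a
weaker conjecture for operators of any order, with an unspecified lower bound
on the gaps, and noted that it was open even for order three
\cite[Conj.~2.9, Rem.~2.10]{ER}.

In this paper we prove the following statements about admissible pairs
$q\ge r$.

\begin{theorem}\label{T1}
If $r\ge4$, then on any lattice $L$ is finite-gap for at most $r$ pairs
$(e,c)$. Hence a free constant occurs if and only if $r\le2$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $N$ such that for $r\ge N$ the operator $L$ is
finite-gap if and only if $e=c=g_2=0$.
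\end{theorem}

\begin{theorem}\label{T3}
Only finitely many pairs with $r\ge14$ admit a nonsymmetric finite-gap
operator.
\end{theorem}

Theorem \ref{T1} is new for $r\equiv2\pmod3$, $r>20$. Theorem \ref{T2} is the
weaker conjecture for order three. Theorem \ref{T3} is the stronger one up to
finitely many pairs. We obtain no numerical value of $N$, and we do not show
that the finite set in Theorem \ref{T3} is empty. The computer calculations of
\cite{ER} for $r=11,16$ are used only in Theorem \ref{T3}.

\section{Reduction to a polynomial system}
\noindent
Write $\wp(x)=\sum_j\wp_j\,x^{j-2}$. Then $\wp_0=1$, $\wp_2=0$,
$\wp_4=g_2/20$, $\wp_6=g_3/28$, and $\wp_j=0$ for odd $j$. The $\wp_j$ are
polynomials in $g_2,g_3$, and we allow degenerate values of these invariants.
In this section and in Lemma \ref{rat} we do not assume $q\ge r$.

As in \cite[\S3.1]{ER}, substitute $\Psi=\sum f_k\,x^{m_1+k}$ in (\ref{L}),
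with $f_0=1$ and $f_k=0$ for $k<0$. This gives
\begin{equation}\label{rec}
k(k+q)(r-k)\,f_k=-\lambda f_{k-3}+\sum_{j\ge1}v_j(m_1+k-j)\,f_{k-j},
\end{equation}
where
\[
v_2(m)=c\,m,\qquad v_j(m)=e\,\wp_{j-1}\ \ (j\text{ odd}),\qquad
v_j(m)=\wp_j\,(a\,m+(j-2)\,b)\ \ (j\ge4\text{ even}).
\]
The equations with $k<r$ determine $f_1,\dots,f_{r-1}$. For $k=r$ the left
side vanishes, and the right side is a polynomial
\[
P=\sum_j P_j(z)\,(-\lambda)^{(r-j)/3},\qquad 0<j\le r,\quad j\equiv r\pmod 3 .
\]
It is the obstruction to a solution without logarithms. Each $P_j$ is
homogeneous of weight $j$, where $e,c,g_2,g_3$ have weights $1,2,4,6$. For
fixed $r$ its coefficients are rational functions of $q$, regular for $q>0$.

On a nondegenerate lattice, $L$ is finite-gap if and only if no solution
contains a logarithm for any $\lambda$. This holds if and only if the
monodromy group is triangular for every $\lambda$ \cite[Thm~2.5]{ER}. In
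particular, all $P_j$ vanish for a finite-gap $L$.

The symmetric point is always a zero of the $P_j$, and we must control the
zeros near it. Let $\rho\in\{1,2\}$ be the residue of $r$ modulo 3. A
\emph{system} is a sequence $Q=(Q_j)_{j\equiv\rho}$ of polynomials in $z$,
with $Q_j$ homogeneous of weight $j$. Put
\[
z_\tau=(\tau^2e,\tau c,\tau^2g_2,g_3)\ \ (\rho=1),\qquad
z_\tau=(\tau e,\tau^2c,\tau g_2,g_3)\ \ (\rho=2).
\]
Every monomial of weight $\equiv\rho$ then acquires a power of $\tau$
congruent to 2 modulo 3. Therefore
\[
Q_j(z_\tau)=\tau^2Q_j^*(z)+O(\tau^3)
\]
for certain polynomials $Q_j^*$. We call $Q$ \emph{rigid} if
\begin{itemize}
\item[(R1)] every common zero of the $Q_j$ is symmetric;
\item[(R2)] every common zero of the $Q_j^*$ with $g_3\ne0$ is symmetric.
\end{itemize}

\begin{lemma}\label{stab}
Let $Q^{(n)}_j\to Q_j$ coefficientwise for every $j$. If $Q$ is rigid, then
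$Q^{(n)}$ satisfies {\rm(R1)} for all large $n$.
\end{lemma}

\begin{proof}
Suppose that infinitely many $Q^{(n)}$ have a nonsymmetric zero $z^{(n)}$. By
homogeneity we may assume that its largest coordinate has modulus 1. By (R1),
a subsequence converges to $(0,0,0,g_3)$ with $|g_3|=1$.

Write $z^{(n)}=(y^{(n)})_{\tau_n}$, where the largest of the first three
coordinates of $y^{(n)}$ has modulus 1. Then $\tau_n\to0$, and we may assume
$y^{(n)}\to y$. Now $0=\tau_n^{-2}Q_j^{(n)}(z^{(n)})\to Q_j^*(y)$ for every
$j$, which contradicts (R2).
\end{proof}

\section{Potentials with a free constant}
\noindent
We begin with the degenerate case $\wp=x^{-2}$, which can be solved exactly.

\begin{lemma}\label{rat}
Let $g_2=g_3=0$ and $P\equiv0$. Then $e=c=0$ or $\min(q,r)\le2$.
\end{lemma}

\begin{proof}
For every $y$, equation (\ref{L}) with $\lambda=y^3+cy$ has a solution
$\exp(yx)\sum_{m\ge m_1}\xi_mx^m$ with $\xi_{m_1}=1$. Its coefficients satisfy
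\[
p(m+1)\,\xi_{m+1}+\beta_m\,\xi_m+(m-1)(3y^2+c)\,\xi_{m-1}=0,\qquad m_1\le m<m_2,
\]
where $\beta_m=y\,(3m(m-1)+a)+e$. Since $p(m_2)=0$, this is a square
tridiagonal system, and its determinant vanishes identically in $y$.

The two entries linking $m$ and $m+1$ have product
$d_m=m\,p(m+1)(3y^2+c)$. It vanishes for $m=m_1-1$, $m=0$ and $m=m_2-1$. So the
determinant splits into at most two blocks, $m\le0$ and $m\ge1$, and one block
has identically zero determinant. On that block the function $m(m-1)$ is
injective.

If $c=0$, setting $y=0$ gives $e=0$. Otherwise rescale $x$ so that $c=-3$. At
$y=\pm1$ all $d_m$ vanish, so there are unique $m_\pm$ in the block with
$\beta_{m_\pm}(\pm1)=0$. Put
\[
n=1-\tfrac43a,\qquad B=p(1),\qquad M_\pm=(2m_\pm-1)^2 .
\]
Eliminating $e$ from the two equations gives $M_++M_-=2n$.

Let $m=m_+$ and $y=1+h$. Then
\[
\beta_k=3(k-m)(k+m-1)+h\,(p(k+1)-p(k)),\qquad d_k=(6h+3h^2)\,k\,p(k+1).
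\]
For small $h$ we can eliminate all unknowns of the block except $\xi_m$, and
obtain
\[
\beta_m-\frac{d_m}{\beta_{m+1}-d_{m+1}/(\beta_{m+2}-\cdots)}
-\frac{d_{m-1}}{\beta_{m-1}-d_{m-2}/(\beta_{m-2}-\cdots)}=0 .
\]
Suppose $m\ne0,1$, and write $p_i=p(m+i)$. The terms of order $h$ cancel, and
those of order $h^2$ give
\[
\frac{p_1p_2}{2m+1}-\frac{p_1^2}{m}+\frac{p_0^2}{m-1}-\frac{p_{-1}p_0}{2m-3}
-3\,(p_1-p_0)=0 .
\]
Substitute $p(1+s)=s^3-\frac14(3n+1)s+B$ and multiply by
$\frac{16}3(M-1)(M-4)$, where $M=(2m-1)^2$. The result is
\begin{equation}\label{BM}
64B^2=(M-1)\big(3n^2+(M-4)(6n-5M)\big).
\end{equation}
If $m=0$ or $m=1$, one of the two fractions is absent, and the terms of order
$h$ give $B=0$. Since $M=1$ there, (\ref{BM}) holds again. The expansion at
$y=-1-h$ differs only in sign. Thus (\ref{BM}) holds for both $M_+$ and $M_-$.

With $M_\pm=n\pm\delta$, these two equations read
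\[
64B^2=4n(n-1)^2+(25-9n)\,\delta^2\pm5\,\delta\,\big(4(n-1)-\delta^2\big).
\]
Hence either $\delta=0$ and $16B^2=n(n-1)^2$, or $\delta^2=4(n-1)$ and
$16B^2=(n-1)(n-5)^2$.

The squared differences of the roots of $p$ are $q^2$, $r^2$ and $(q+r)^2$.
They are the roots of
\[
R(X)=X(X+3A)^2+4A^3+27B^2,\qquad A=-\tfrac14(3n+1).
\]
We have
\[
R(1)=\tfrac{27}{16}\big(16B^2-n(n-1)^2\big),\qquad
R(4)=\tfrac{27}{16}\big(16B^2-(n-1)(n-5)^2\big).
\]
So one of $q$, $r$, $q+r$ equals 1 or 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $q\ge r\ge4$. Then $m_1\ge1$, and $k(k+q)(r-k)>0$ for $0<k<r$. So by
(\ref{rec}), $P_1$ is a positive multiple of $e$ if $\rho=1$, and $c$ has a
positive coefficient in $P_2$ if $\rho=2$. The equation $P_\rho=0$ therefore
leaves a single unknown $s$, namely $c$ or $e$ respectively.

By Lemma \ref{rat}, after this elimination some $P_j$ contains a pure power of
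$s$ with a nonzero coefficient. By homogeneity this is the highest power of
$s$ in $P_j$, and its exponent is at most $j\le r$. Hence $s$ takes at most $r$
values for any $g_2,g_3$. For $r\le2$ the free constants are those listed in
the introduction.
\end{proof}

\section{Potentials with large gaps}
\noindent
Let $q\ge r\to\infty$. We show that the system $P$, suitably transformed, has
a limit, uniformly in the ratio $r/q$. We then compute the limit and prove
that it is rigid.

\paragraph{Scaling.}
Put $\hbar=1/r$, $\theta=r/q$, $\xi=k/r$ and
\[
e=qr\,\hat e,\quad c=r\,\hat c,\quad g_2=\hbar\theta^2\hat g_2,\quad
g_3=\theta^2\hat g_3,\quad \lambda=-qr^2\epsilon^{-3}.
\]
Divide (\ref{rec}) by $qr^2$ and replace $f_k$ by $\epsilon^{-k}f_k$. Let
$(Tf)_k=f_{k-1}$, so that $T\xi=(\xi-\hbar)T$. The equation $P\equiv0$ says
that $\mathcal Df=0$ for all $k\le r$, where
\[
\mathcal D=T^3-W+\sum_{j\ge1}\epsilon^j\hat v_jT^j,\qquad
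W=\xi(1-\xi)(1+\theta\xi),\qquad \hat v_j=\frac{v_j(m_1+k-j)}{qr^2}.
\]
Since $1/q=\theta\hbar$, the quantities $(m_1+k-j)/q$, $a/q^2$ and $b/q^3$ are
polynomials in $\xi,\theta,\hbar$. At $\hbar=0$ they equal
\[
u=\frac{1-\theta}3+\theta\xi,\qquad \bar a=-\frac{1+\theta+\theta^2}3,\qquad
\bar b=-\frac{(2+\theta)(1-\theta)(1+2\theta)}{54}.
\]
Also $\theta^{-2}\wp_j$ is a polynomial for $j\ge4$. Hence each $\hat v_j$
lies in the ring
$\mathcal R=\mathbb Q[\xi,\theta,\hbar,\hat e,\hat c,\hat g_2,\hat g_3]$, and
it is divisible by $\hbar$ if $3\nmid j$.

The terms of $\mathcal D$ whose degree in $T$ is divisible by 3 sum to
$V(T^3)-W+O(\hbar)$. The others sum to
$\hbar\,(TV_1(T^3)+T^2V_2(T^3))+O(\hbar^2)$. Here
\begin{align*}
V(t)&=t+\theta^{-2}\!\!\sum_{j=6,12,\dots}\!\!\epsilon^j\wp_j\,
(\bar au+(j-2)\bar b)\,t^{j/3},\qquad\qquad V_2(t)=\hat c\,\epsilon^2u,\\
V_1(t)&=\hat e\!\!\sum_{j=0,6,\dots}\!\!\epsilon^{j+1}\wp_j\,t^{j/3}
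+\hat g_2\!\!\sum_{j=4,10,\dots}\!\!\epsilon^j\,\frac{\partial\wp_j}{\partial g_2}\,
(\bar au+(j-2)\bar b)\,t^{(j-1)/3},
\end{align*}
with $\wp_j$ and its derivative taken at $g_2=0$, $g_3=\theta^2\hat g_3$.

\paragraph{Normal form.}
The terms involving only $\hat g_3$ are not small, so we remove them exactly.
Dividing on the right by the monic polynomial $T^3-W$, order by order in
$\epsilon$, gives a unique factorization in $\mathcal R[T][[\epsilon]]$:
\begin{equation}\label{fac}
\mathcal D=\mathcal U\cdot\big(T^3+\hbar B_2T^2+\hbar B_1T-W/\mathcal U_0\big),
\qquad \mathcal U=1+O(\epsilon).
\end{equation}
Here $B_i\in\epsilon\mathcal R[[\epsilon]]$, and $\mathcal U_0$ is the
coefficient of $T^0$ in $\mathcal U$. The form of the last term follows by
comparing coefficients of $T^0$.

Both factors inherit three properties from $\mathcal D$. The coefficient of
$\epsilon^jT^i$ has weight $j$. It vanishes unless $i\equiv j\pmod3$. It is
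divisible by $\hbar$ if $3\nmid i$, which accounts for the factors $\hbar$ in
(\ref{fac}).

At $\hbar=0$ all symbols commute, and $t=W/\mathcal U_0$ is the formal root
$t=W+O(\epsilon)$ of $V(t)=W$. Take the terms of (\ref{fac}) whose degree in
$T$ is prime to 3, divide by $\hbar$, set $\hbar=0$ and reduce modulo $T^3-t$.
This gives $B_i=V_i(t)/V'(t)$ at $\hbar=0$.

The factor $\mathcal U$ is invertible and contains only backward shifts. It can
therefore be dropped from the equations with $k\le r$. Next choose
$\gamma\in1+\epsilon^3\mathcal R[[\epsilon^3]]$ with
\[
\gamma(\xi)\,\gamma(\xi-\hbar)\,\gamma(\xi-2\hbar)=\mathcal U_0 .
\]
It exists, as one sees by taking logarithms: the sum of the three shifts acts
on polynomials in $\xi$ as 3 plus a locally nilpotent operator. Replacing $f_k$
by $\gamma(\hbar)\gamma(2\hbar)\cdots\gamma(k\hbar)f_k$, we arrive at
\begin{equation}\label{nf}
Wf_k=f_{k-3}+\hbar A_1f_{k-1}+\hbar A_2f_{k-2},\qquad k\le r,
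\end{equation}
where $A_1=B_1\gamma(\xi-\hbar)\gamma(\xi-2\hbar)$ and
$A_2=B_2\gamma(\xi-2\hbar)$. At $\hbar=0$ we have $\gamma^3=W/t$, so
\begin{equation}\label{si}
A_i\,W^{i/3-1}=s_i(\xi):=t^{i/3-1}\,V_i(t)/V'(t).
\end{equation}

\paragraph{Passage to the limit.}
The function
\[
H(k)=\Big(\frac{qr^2}{27}\Big)^{k/3}
\frac{\Gamma\big(\frac{r-k}3\big)}{\Gamma\big(1+\frac k3\big)\,\Gamma\big(1+\frac{k+q}3\big)}
\]
is positive for $-2\le k<r$ and satisfies $WH(k)=H(k-3)$. Put
$f_k=H(k)\phi_k/H(0)$. Then $\phi_0=1$, $\phi_{-1}=\phi_{-2}=0$, and for
$0<k<r$ equation (\ref{nf}) becomes
\begin{equation}\label{phi}
\phi_k=\phi_{k-3}+\alpha_1(k)\,\phi_{k-1}+\alpha_2(k)\,\phi_{k-2},\qquad
\alpha_i(k)=\hbar A_i\,\frac{H(k-i)}{H(k-3)} .
\end{equation}
Define $\phi_r$ by the same formula. Then (\ref{nf}) at $k=r$ says that
$\phi_r=0$. The coefficients of $\phi_r$ in powers of $\epsilon$ form a system
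$Q^{(q,r)}$ in the variables $\hat e,\hat c,\hat g_2,\hat g_3$. It vanishes
whenever $P\equiv0$.

Now let $r\to\infty$, with $\rho$ fixed and $\theta$ tending to a point of
$[0,1]$. We use $\Gamma(x+s)/\Gamma(x)\asymp x^s$ for $x\ge\frac13$ and
$s=\frac13,\frac23$, the ratio of the two sides tending to 1 as $x\to\infty$.
It gives
\[
\frac{H(k-i)}{H(k-3)}\le C\,\Big(\frac kr\cdot\frac{r+1-k}r\Big)^{i/3-1},
\qquad 1\le k\le r,
\]
with an absolute constant $C$. It also shows that the left side tends to
$W^{i/3-1}$ uniformly on compact subsets of $0<\xi<1$. The exponents $i/3-1$
exceed $-1$, so the majorant is integrable.

By (\ref{phi}), $\phi_r$ is a sum over paths from 0 to $r$. A step of length 3
has weight 1, and a step of length $i=1,2$ ending at $k$ has weight
$\alpha_i(k)$. Fix the sequence $i_1,\dots,i_n$ of short steps, with
$\sum i_l\equiv\rho$. Their endpoints $k_1<\dots<k_n$ run through prescribed
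residue classes modulo 3. By (\ref{si}) and dominated convergence, these paths
contribute in the limit
\[
3^{-n}\int_{0<\xi_1<\dots<\xi_n<1}s_{i_1}(\xi_1)\cdots s_{i_n}(\xi_n)\,d\xi_1\cdots d\xi_n ,
\]
coefficientwise. Since $A_i=O(\epsilon)$, only finitely many sequences
contribute to each power of $\epsilon$. Summing over the sequences, with
$S_i=\frac13\int_0^1s_i\,d\xi$ and $\omega=\exp(2\pi\mathrm i/3)$, we get
\begin{equation}\label{lim}
\phi_r\to E_\rho:=\sum_{n_1+2n_2\equiv\rho}\frac{S_1^{n_1}S_2^{n_2}}{n_1!\,n_2!}
=\frac13\sum_{l=0}^2\omega^{-l\rho}\exp\big(\omega^lS_1+\omega^{2l}S_2\big).
\end{equation}

\paragraph{The integrals $S_1$ and $S_2$.}
These depend on $\theta$ only through scale factors. Put
\[
F_\nu(Z)={}_2F_1\Big(\frac\nu2,\frac{\nu+1}2;\,\nu+\frac12;\,Z\Big),\qquad
Z=\frac{(1+\theta)^2}{108}\,\hat g_3\,\epsilon^6 .
\]

\begin{lemma}\label{per}
For each $\theta\in[0,1]$ there are nonzero constants $C_1,C_2,C_4$ such that
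\[
S_1=C_1\hat e\,\epsilon\,F_{1/3}(Z)+C_4\hat g_2\,\epsilon^4F_{4/3}(Z),\qquad
S_2=C_2\hat c\,\epsilon^2F_{2/3}(Z).
\]
\end{lemma}

\begin{proof}
At $\hat g_3=0$ we find
\[
C_1=\tfrac13\!\int_0^1\! W^{-2/3}d\xi,\quad
C_2=\tfrac13\!\int_0^1\! u\,W^{-1/3}d\xi,\quad
C_4=\tfrac1{60}\!\int_0^1\!(\bar au+2\bar b)\,W^{1/3}d\xi .
\]
These are nonzero, because $u>0$, $\bar a<0$ and $\bar b\le0$.

Let $\theta=0$. Then $V=t-Zt^2$, $V_1=\hat e\epsilon-\hat g_2\epsilon^4t/108$
and $V_2=\hat c\epsilon^2/3$. By Lagrange inversion,
\[
\frac{t^{\nu-1}}{1-2Zt}=\sum_{n\ge0}\binom{2n+\nu-1}{n}Z^n\,W^{n+\nu-1}.
\]
Integrate with $W=\xi(1-\xi)$. The ratio of the $n$-th term to the zeroth is
\[
\frac{(\nu)_{2n}\,(\nu)_n}{n!\,(2\nu)_{2n}}\,Z^n ,
\]
which is the $n$-th term of $F_\nu(Z)$. This proves the lemma for $\theta=0$.

Let $\theta>0$. By homogeneity we may put $\epsilon=1$. Set
\[
w=\theta^2W=-(u^3+\bar au-2\bar b),\qquad x^3=\theta^2t,\qquad y=u/x,\qquad
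\tilde g_3=\hat g_3/\theta^2 .
\]
Then $V(t)=W$ becomes the equation
\begin{equation}\label{curve}
y^3+(\bar a\,\wp(x)+c)\,y+\bar b\,\wp'(x)+e\,\wp(x)+1=0
\end{equation}
at $e=c=g_2=0$, where $\wp$ has invariants $g_2,\tilde g_3$. Solve
(\ref{curve}) for $x=x(u)$ as a formal series in $e,c,g_2,\tilde g_3$. Up to
constant factors, the parts of $s_i\,d\xi$ proportional to
$\hat e,\hat c,\hat g_2$ are the forms $\partial_\kappa\log x\,du$ for
$\kappa=e,c,g_2$, taken at $e=c=g_2=0$.

The coefficient of $\tilde g_3^{\,n}$ in such a form is
\begin{equation}\label{form}
\Pi(u)\,w^{n'}\,w^{\mu-1}du,\qquad \Pi\in\mathbb Q[\bar a,\bar b,u],
\end{equation}
where $(n',\mu)=(n,\frac13),\ (n,\frac23),\ (n+1,\frac13)$ for $\kappa=e,c,g_2$
respectively. Give $u,\bar a,\bar b$ the degrees $1,2,3$. Then $\Pi w^{n'}$ is
homogeneous, of degree $6n'$ if $\mu=\frac13$ and of degree $6n'+1$ if
$\mu=\frac23$.

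The forms (\ref{form}) have no residue at $u=\infty$. Indeed, take the branch
$w^{1/3}\sim-u$. The substitution $x=x(u)$ is an invertible formal change of
variable at infinity, and $\partial_\kappa\log x\,du=-\partial_\kappa y\,dx$.
The root $y=-1+\cdots$ of (\ref{curve}) is a power series in $\bar a\wp+c$ and
$\bar b\wp'+e\wp$. Each of its terms is an elliptic function with at most one
pole, and so contains no $x^{-1}$.

The exact form $d(u^iw^\mu)$ is $w^{\mu-1}du$ times a polynomial with leading
term $-(i+3\mu)u^{i+2}$. Modulo these forms, (\ref{form}) reduces to
$(K_0+K_1u)\,w^{\mu-1}du$ with homogeneous $K_i\in\mathbb Q[\bar a,\bar b]$.
The exact forms have no residue, and they integrate to zero between the two
roots $\xi=0,1$ of $w$.

At infinity, $w^{-2/3}du$ and $uw^{-1/3}du$ have zero residue, whereas
$uw^{-2/3}du$ and $w^{-1/3}du$ do not. Hence the integral of (\ref{form})
equals
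\[
K\int w^{-2/3}du\qquad\text{or}\qquad K\int u\,w^{-1/3}du ,
\]
where $K$ is a form of degree $n'$ in $\bar a^3$ and $\bar b^2$, with
coefficients independent of $\theta$.

On the interval of integration $0\le w\le\theta^2$. So $K=O(\theta^{2n'})$ as
$\theta\to0$. Rewrite $K$ as a form in $\bar a^3$ and the discriminant
\[
\Delta=-4\bar a^3-108\,\bar b^2=\theta^2(1+\theta)^2 .
\]
Since $\bar a\to-\frac13$, the estimate forces $K$ to be a constant multiple of
$\Delta^{n'}$.

Thus each of the three parts of $S_1,S_2$, divided by its value at
$\hat g_3=0$, is a power series in $\Delta\tilde g_3=(1+\theta)^2\hat g_3$ with
coefficients independent of $\theta$. By continuity it is the series found at
$\theta=0$.
\end{proof}

\paragraph{Rigidity of the limit.}
Write $x_1=C_1\hat e$, $x_2=C_2\hat c$, $x_4=C_4\hat g_2$ and
$Z=x_6\epsilon^6$.

\begin{lemma}\label{rig}
The coefficients of $E_\rho$ in powers of $\epsilon$ form a rigid system.
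\end{lemma}

\begin{proof}
(R1). Let $E_\rho\equiv0$. Suppose first that $x_6=0$. The three exponents in
(\ref{lim}) are then the polynomials $S(\omega^l\epsilon)$, where
$S=x_1\epsilon+x_2\epsilon^2+x_4\epsilon^4$. If $S\ne0$, their differences are
nonconstant, so their exponentials are linearly independent. Hence $S=0$.

Suppose that $x_6\ne0$. The series converge for $|Z|<1$. Near $Z=1$, the
function $F_\nu$ is a holomorphic function plus a nonzero multiple of
\[
{}_2F_1\big(\tfrac\nu2,\tfrac{\nu+1}2;1;1-Z\big)\log(1-Z),
\]
see \cite[(15.8.10)]{DLMF}. Continuing $n$ times around a point where $Z=1$
replaces $S_i$ by $S_i+nR_i$, with $R_i$ holomorphic at that point. Therefore
\[
\sum_{l=0}^2X_l\,Y_l^{\,n}=0\quad\text{for all }n\ge0,\qquad
Y_l=\exp(\omega^lR_1+\omega^{2l}R_2),
\]
where the $X_l$ are the three nowhere vanishing terms of (\ref{lim}).

If the $Y_l$ were not all equal at some point, one of them would differ from
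the other two, and the corresponding $X_l$ would vanish. So $Y_0=Y_1=Y_2$, and
hence $R_1$ and $R_2$ are constant. But $R_2$ is a nonzero multiple of
\[
x_2\,Z^{1/3}\,{}_2F_1\big(\tfrac13,\tfrac56;1;1-Z\big),
\]
whose derivative at $Z=1$ is $x_2/18$. Thus $x_2=0$ and $S_2=0$. Now
$E_\rho=S_1^\rho/\rho!+\cdots$ gives $S_1=0$, that is, $x_1=x_4=0$.

(R2). Let $x_6\ne0$. The coefficients of $Z$ in $F_{1/3},F_{2/3},F_{4/3}$ are
$\frac2{15},\frac5{21},\frac{14}{33}$.

For $\rho=1$ the starred system is $S_1+\frac12S_2^2=0$. The coefficients of
$\epsilon$, $\epsilon^4$ and $\epsilon^{10}$ give successively
\[
x_1=0,\qquad x_4=-\tfrac12x_2^2,\qquad \tfrac2{77}\,x_2^2\,x_6=0 .
\]
For $\rho=2$ it is $S_2+\frac12S_1^2=0$. The coefficients of $\epsilon^2$,
$\epsilon^5$ and $\epsilon^8$ give
\[
x_2=-\tfrac12x_1^2,\qquad x_1x_4=0,\qquad
\tfrac1{70}\,x_1^2\,x_6+\tfrac12x_4^2=0 .
\]
In both cases $x_1=x_2=x_4=0$.
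\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The symmetric operator is finite-gap \cite[Prop.~2.7]{ER}. Suppose that
nonsymmetric finite-gap operators exist for a sequence of pairs with
$q\ge r\to\infty$. Pass to a subsequence on which $\rho$ is constant and
$\theta$ converges. Each system $Q^{(q,r)}$ has a nonsymmetric zero. By
(\ref{lim}) and Lemma \ref{rig}, these systems converge to a rigid one. This
contradicts Lemma \ref{stab}.
\end{proof}

\section{The remaining gaps}
\noindent
It remains to treat each fixed $r\ge14$. We do this by lowering $q$ below $r$,
to a value at which the adjoint problem has already been solved.

We use the following results of \cite[\S\S3.2.8, 3.2.11]{ER}, which concern all
admissible $q\ge r$. For $r=11$ and $r=16$ the system $P$ has only symmetric
zeros. Moreover:
\begin{itemize}
\item for $r=11$, the equations $P_2=P_5=P_8=0$ can be solved successively for
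$c,g_2,g_3$ in terms of $e\ne0$;
\item for $r=16$, the equation $P_1=0$ gives $e=0$. Then $P_4=0$ can be solved
for $g_2$, and $P_{10}=0$ can be solved for $g_3$ if $c\ne0$.
\end{itemize}

These systems are rigid. Property (R1) is the first statement. For $r=11$,
after $c$ is eliminated,
\[
P_5^*=k_1\,eg_2,\qquad P_8^*=k_2\,e^2g_3+k_3\,g_2^2 .
\]
Here $k_1k_2\ne0$ by solvability, and $k_3\ne0$ because $(0,0,1,0)$ is not a
zero of $P$. For $r=16$, after $e$ and $g_2$ are eliminated,
$P_{10}^*=k_4\,c^2g_3$ with $k_4\ne0$. In both cases (R2) follows.

\begin{lemma}\label{swap}
Let $r\ge14$. Put $q_0=16$ if $\rho=1$, and $q_0=11$ if $\rho=2$. Then the
system $P$ for the pair $(q_0,r)$ is rigid.
\end{lemma}

\begin{proof}
Let $\tilde P$ be the obstruction for the lower gap. It is defined like $P$,
starting from $x^{m_0}$ and stopping at $x^{m_1}$. Up to a nonzero factor, each
obstruction is the determinant of a finite section of $L-\lambda$ in the basis
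of powers of $x$. Transposition under the residue pairing identifies $\tilde P$
with the polynomial $P$ of the operator $-L^*$, whose gaps are $(r,q_0)$. So
$\tilde P$ is rigid.

Let $\psi_i=x^{m_i}(1+o(1))$ be a Frobenius basis of solutions, and let $U$ be
the monodromy around $x=0$. Let $\ell$ be the linear form giving the
coefficient of $\psi_0$, and put $v=U\psi_0-\psi_0$. Then $U\psi_2=\psi_2$, and
$U\psi_1-\psi_1$ is a constant multiple of $P\psi_2$. The coefficient of
$\psi_1$ in $v$ is a nonzero constant multiple of $\tilde P$.

Thus $P=0$ implies $U=1+v\otimes\ell$. Suppose also that $G$ is a matrix such
that $G$ and $GU$ have the same characteristic polynomial. From
\[
\det(\mu-GU)=\det(\mu-G)\,\big(1-\ell((\mu-G)^{-1}Gv)\big)
\]
we then obtain, over any commutative ring,
\begin{equation}\label{cyc}
\ell(G^jv)=0\qquad(j\ge1).
\end{equation}

(R1). Let $P\equiv0$ at $z$. If $g_2=g_3=0$, then $z$ is symmetric by
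Lemma \ref{rat}. In the other cases it is enough to prove $\tilde P\equiv0$.

For a nondegenerate lattice we use the argument of \cite[Prop.~3.1]{ER}. The
matrix $U$ is the commutator of two generators of the monodromy group, and
$U-1$ has rank at most 1. So the group is triangular \cite[Cor.~3.3]{ER}, and
$L$ is finite-gap.

In the remaining, trigonometric case we may take
$\wp=\frac1{12}+X(1-X)^{-2}$ with $X=\exp x$. The exponents at $X=0$ and at
$X=\infty$ are both given by the roots $y$ of
\[
\chi(y):=y^3+\big(c+\tfrac a{12}\big)y+\tfrac e{12}=\lambda .
\]
Hence (\ref{cyc}) holds for the monodromy $G$ around $X=0$.

Suppose $\tilde P\not\equiv0$. For generic $\lambda$ we have $v\ne0$, and no
two roots differ by an integer. By (\ref{cyc}), $\ker\ell$ contains an
eigenvector of $G$. This solution is meromorphic at $X=1$, with a pole of order
at most $-m_1$. It therefore has the form
\[
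X^y\sum_{0\le j\le-m_1}c_j\,(1-X)^{-j}.
\]
The existence of a nonzero function of this form annihilated by $L-\chi(y)$ is
a closed algebraic condition on $y$. It holds for infinitely many $y$, hence
for all $y$. The three roots of $\chi(y)=\lambda$ then give three independent
solutions in the plane $\ker\ell$, a contradiction.

(R2). Let $g_3\ne0$ and $P^*(z)=0$, and consider the operators with parameters
$z_\tau$ for small $\tau$. Their lattices are nondegenerate, and
$U\equiv1+v\otimes\ell$ modulo $\tau^3$. Let $G$ be the monodromy along a basic
period $\Omega$. It is holomorphic in $\tau$ and, with the loops suitably
chosen, conjugate to $GU$. So (\ref{cyc}) holds modulo $\tau^3$.

At $\tau=0$ the operator is symmetric, and its monodromy group is abelian. The
eigenvalues of $G$ are asymptotic to $\exp(\omega^l\lambda^{1/3}\Omega)$. So
they have distinct moduli for $\lambda$ in a nonempty open set. Fix such a
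$\lambda$. The three eigenlines of $G$ are then the common eigenlines of all
translations by periods.

The rotation $x\mapsto\omega x$ permutes these lines. If it fixed them, the
multipliers on each line along $\Omega$, $\omega\Omega$ and $\omega^2\Omega$
would be equal. Their product is 1, so all eigenvalues of $G$ would have
modulus 1. Hence the permutation is cyclic. The rotation multiplies $\ell$ by a
scalar, so $\ell$ is nonzero on each of the three lines.

Consequently $\ell G$, $\ell G^2$ and $\ell G^3$ are linearly independent at
$\tau=0$, and (\ref{cyc}) gives $v=O(\tau^3)$. Thus
$\tilde P(z_\tau)=O(\tau^3)$ for an open set of $\lambda$. This means
$\tilde P^*(z)=0$, and so $z$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $r\ge14$, and regard $q$ as a complex parameter different from
$-1,\dots,1-r$. By Chevalley's theorem, the set of $q$ for which $P$ has a
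nonsymmetric zero is constructible. Hence it is finite or has finite
complement. By Lemmas \ref{stab} and \ref{swap} it misses a neighbourhood of
$q_0$, so it is finite. By Theorem \ref{T2}, only finitely many $r$ need be
considered.
\end{proof}

\section{Consequences for isospectral deformations}
\noindent
The Sawada--Kotera equation is attached to the spectral problem
$\Psi'''-u\,\Psi'=\lambda\Psi$. Its first one-pole potentials were tabulated in
\cite{B}, where it was observed that they follow no common formula. A common
formula does hold from some point on. For
\[
u=n(n+1)\,\wp(x)+B
\]
the indices are $1-n$, $0$ and $n+2$, so the gaps are $n-1$ and $n+2$. By
Theorem \ref{T2}, for $n>N$ this potential is finite-gap if and only if
$n\not\equiv1\pmod3$ and $B=g_2=0$.

Now consider a finite-gap operator $\partial^3-u\,\partial-v$ with elliptic
coefficients, deformed by the Boussinesq flow, with
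\[
u(x,t)=3\sum_{i=1}^n\wp(x-\Omega_i(t))+\mathrm{const}.
\]
Suppose that at some moment all poles of its coefficients merge into one point
of the torus. After a translation the operator then has the form (\ref{L}) with
$a=-3n$, so
\[
9n+3=q^2+qr+r^2 .
\]
Let $g_2\ne0$. By Theorem \ref{T3} and the result of \cite{ER} for $r=11$, for
all sufficiently large $n$ such a collision requires
\[
\min(q,r)\in\{1,2,4,5,7,8,10,13\}.
\]
In particular, on lattices that are not equianharmonic, a total collision of
the poles is possible for only $O(\sqrt X)$ particle numbers $n\le X$.

\end{document}
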